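\documentclass[letterpaper,10pt]{article}
\usepackage{amsthm,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}

\newcommand{\Prob}[1]{\Pr\left[#1\right]}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}

\title{Vertex Percolation and Isoperimetric Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An infinite, locally finite graph is an $f$-expander if each set of $k$ vertices has at least $kf(k)$ neighbors outside it. In 1996 Benjamini and Schramm asked whether expansion $f(k)=ck^{-1/d}$ with $d>1$ guarantees that an infinite component survives when vertices are deleted independently with a small enough probability. The edge version of this question was recently answered in the affirmative, which also settles it for graphs of bounded degree. We show that the question as posed has a negative answer: for every $f$ tending to zero there is an $f$-expander whose site percolation threshold is $p_c=1$. We then determine how the maximum degree $\Delta$ enters. For fixed $c$ and $d$, the infimum of $1-p_c$ is $(\log\Delta)^{-\Theta(1)}$, whereas the edge version gives only the lower bound $e^{-O(\Delta)}$. Finally, we show that the summability condition known to suffice in bounded degree is sharp, already for subgraphs of $\mathbb{Z}^2$.
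\end{abstract}

\section{Introduction}
This paper asks how much vertex expansion an infinite graph needs in order to withstand the random deletion of its vertices. For finite graphs of bounded degree and constant expansion, Ben-Shimon and Krivelevich \cite{BSK} proved that deleting each of the $n$ vertices with probability $n^{-\alpha}$ typically leaves a giant component which is again an expander. We let the expansion ratio tend to zero and allow large degrees. This is the setting of a question of Benjamini and Schramm \cite{BS}, which we answer in Section \ref{ss:main}.

\subsection{Notation}
All graphs are locally finite. For a graph $G=(V,E)$ and $U\subseteq V$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$, and let $N[U]=U\cup N(U)$. For $U\subseteq W\subseteq V$ we put $N_W(U)=N(U)\cap W$ and $N_W[U]=N[U]\cap W$. Given $f:\mathbb{N}\to\mathbb{R}^+$, an infinite graph is an \emph{$f$-expander} if $|N(U)|\geq f(|U|)|U|$ for all finite nonempty $U$. It is a \emph{$(c,d)$-graph} if
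\[
|N(U)|\geq c|U|^{1-1/d}\qquad\text{for all finite }U\subseteq V.
\]
The \emph{isoperimetric dimension} $\mathrm{Dim}(G)$ is the supremum of those $d$ for which $G$ is a $(c,d)$-graph for some $c>0$.

For $X\subseteq V$, the random set $X_q$ is obtained by deleting each element of $X$ independently with probability $q$. Let $q_c(G)$ be the supremum of those $q$ for which $G[V_q]$ has an infinite component with positive probability (equivalently, by the zero-one law, almost surely). Thus $1-q_c(G)$ is the usual site percolation threshold.

A nonempty set $A$ is \emph{connected} if $G[A]$ is, and then $C(A,X)$ denotes the vertex set of the component of $G[A\cup X]$ containing $A$. A \emph{ray} is a one-way infinite path. Note that if $U$ is finite, every ray starting in $N[U]$ meets $N(U)$. Logarithms are natural unless a base is shown.

\subsection{Motivation}
Benjamini and Schramm \cite[Theorem 2]{BS} proved that an $f$-expander with $f\geq c>0$ has $q_c\geq c/(1+c)$, whatever its degrees. They asked \cite[Question 2]{BS} whether $\mathrm{Dim}(G)>1$ already implies $q_c(G)>0$. Their paper works with site percolation and vertex boundaries on locally finite graphs. Most later work concerns edges, and there the problem was recently solved.

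\begin{thm}[\cite{Cut}; see Hartarsky, Severo and Teixeira {\cite[Theorem 1.1]{HST}}]\label{t:bond}
Let $\psi:\mathbb{N}\to\mathbb{R}^+$ be nondecreasing with $\sum_i 1/\psi(2^i)<\infty$. There is $p<1$, depending only on $\psi$, with the following property. If at least $\psi(|U|)$ edges leave every finite nonempty set $U$ of an infinite graph, then retaining each edge independently with probability $p$ leaves an infinite component almost surely.
\end{thm}

Grimmett and Stacey \cite{GS} showed that $q_c(G)\geq(1-p_c^{\mathrm{bond}}(G))^{\Delta-1}$ when the degrees are at most $\Delta$. Hence for fixed $c>0$ and $d>1$, a $(c,d)$-graph of maximum degree $\Delta$ has $q_c\geq e^{-O(\Delta)}$. Three questions remain. Is a bound on the degrees needed at all? If so, what is the true dependence on $\Delta$? And can the summability condition be relaxed?

\subsection{Main results}\label{ss:main}
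Our first result gives a negative answer to the question of Benjamini and Schramm.

\begin{thm}\label{t:negative}
For every $f:\mathbb{N}\to\mathbb{R}^+$ tending to zero there is a connected $f$-expander $G$ with $q_c(G)=0$.
\end{thm}

The choice $f(k)=1/\log(k+1)$ gives a graph with $\mathrm{Dim}(G)=\infty$ and $q_c(G)=0$. More generally, a nonincreasing $f$ forces $q_c>0$ if and only if $\inf f>0$.

So the degrees cannot be ignored. Our second result, which takes most of the work, shows that their effect is only polylogarithmic.

\begin{thm}\label{t:degree}
For every $c>0$ and $d>1$ there are constants $\beta,B>0$ such that the following hold.
\begin{enumerate}
\item Let $\Delta\geq3$. Every $(c,d)$-graph $G$ of maximum degree at most $\Delta$ satisfies
\[
q_c(G)\geq\beta(\log\Delta)^{-16d/(d-1)}.
\]
Moreover, if $q$ is at most the right-hand side, then each vertex lies in an infinite component of $G[V_q]$ with probability at least $3/4$.\label{i:lower}
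\item For every large $\Delta$ there is a connected $(c,d)$-graph $G$ of maximum degree at most $\Delta$ with
\[
q_c(G)\leq B\left(\frac{\log\log\Delta}{\log\Delta}\right)^{1/(d-1)}.
\]\label{i:upper}
\end{enumerate}
\end{thm}

Two ideas in our proofs have counterparts in \cite{BSK}. The first is that a connected set $U$ is cut off with probability $q^{|N(U)|}$, however many edges leave it. The second is that expansion survives the deletion of vertices, once a small part of the graph is discarded. In \cite{BSK} the second is derived from the first by a union bound over connected sets, which is too costly when $f$ tends to zero. We instead prove a deterministic form of the second statement that can be iterated indefinitely, and run an induction over all the subgraphs it produces. The proof of Item \ref{i:lower} does not use Theorem \ref{t:bond}, so it also gives a new proof of the bounded degree case.

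\subsection{Related work}
Before Theorem \ref{t:bond}, the edge version was established by Kozma \cite{Koz} for planar graphs of polynomial growth, by Duminil-Copin, Goswami, Raoufi, Severo and Yadin \cite{DGRSY} for bounded degree and dimension above four, and by Easo, Severo and Tassion \cite{EST} for dimension above two. The manuscripts \cite{Cut}, which we know through the account in \cite{HST}, count cutsets by random contraction.

For site percolation with unbounded degrees, Bassil \cite{Bas1} showed that the vertex analogues of the cutset theorems of \cite{EST} fail. He also bounded the number of minimal vertex cutsets when the network with conductances $1/\max\{\deg x,\deg y\}$ has dimension above two \cite{Bas2}. For finite graphs, Censor-Hillel et al.\ \cite{CGGHK} showed that vertex connectivity at least a large multiple of $\log n$ keeps a random half of the vertices connected.

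Several of our tools have earlier sources. Seeds, sprinkling and the square-root trick are used as in Grimmett and Marstrand \cite{GM}. Looking along a path for a place that is likely to be joined to both of two sets is in the spirit of \cite{EST} and of the work of Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST} on transitive graphs. Lemma \ref{l:trim} is a vertex form of the expander trimming of Saranurak and Wang \cite{SW}; for trimming repeated over many levels see \cite{MPS}.

\subsection{Organization of paper}
Section \ref{s:negative} proves Theorem \ref{t:negative}. Item \ref{i:lower} of Theorem \ref{t:degree} is proved in Sections \ref{ss:trim}--\ref{ss:induction}, and Item \ref{i:upper} in Section \ref{ss:upper}. Section \ref{s:log} shows that the condition in Theorem \ref{t:bond} is sharp, and Section \ref{s:conc} lists some open problems.

\section{Proof of Theorem \ref{t:negative}}\label{s:negative}
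To \emph{stretch} a rooted forest is to replace each vertex by a path, called a \emph{stick}, and to join the bottom of each stick to the tops of the sticks of its children. A \emph{leaf} is a vertex without children.

\begin{clm}\label{c:stick}
Let $\Gamma$ be a stretched forest of complete binary trees, finite or infinite. Let $U$ be a finite set that contains no leaf and meets only sticks with at most $\ell$ vertices. If $U$ has $b$ neighbors outside it in $\Gamma$, then $|U|\leq2\ell b$.
\end{clm}
\begin{proof}
Each vertex of $U$ has one or two children, and at most $|U|$ of all these children lie in $U$. So at most $b$ vertices of $U$ have two children. A stick meeting $U$ either ends in such a vertex or contains one of the $b$ neighbors. Thus $U$ meets at most $2b$ sticks.
\end{proof}

We stretch the infinite binary tree more and more, and repair the expansion of small sets with a few vertices of huge degree. Since $f\to0$, for each $\ell\geq1$ there is a positive integer $h(\ell)$ such that
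\begin{equation}\label{e:h}
kf(k)\leq\max\{h(\ell),k/(3\ell)\}\qquad\text{for all }k.
\end{equation}
Let $\ell_1\leq\ell_2\leq\cdots$ list each positive integer $\ell$ exactly $\ell^{h(\ell)}$ times, and put $h_i=h(\ell_i)$. Choose integers $0=t_0<t_1<\cdots$ with $t_i\geq2t_{i-1}$ and $2^{t_i-1}\geq h_1+\dots+h_i$. Stretch the generations $t_{i-1},\dots,t_i-1$ of the tree into sticks of $\ell_i$ vertices, and let $B_i$ be the union of these sticks. To obtain $G$, add for each $i$ a set $H_i$ of $h_i$ new vertices, called \emph{hubs}, each adjacent to all of $B_i$.

\begin{lem}
$G$ is an $f$-expander.
\end{lem}
\begin{proof}
Let $U$ be finite and nonempty, let $b=|N(U)|$, and let $i$ be the largest index for which $U$ meets $B_i\cup H_i$. If $U$ meets $H_j$, then $B_j\subseteq N[U]$. There are $2^{t_j-1}$ disjoint rays starting in $B_j$, so in this case $b\geq h_1+\dots+h_j$. It follows that $U$ contains at most $b$ hubs, and Claim \ref{c:stick} gives $|U|\leq3\ell_ib$. It also follows that $b\geq h_i$, since either $U$ meets $H_i$ or $H_i\subseteq N(U)$. Now apply \eqref{e:h} with $\ell=\ell_i$.
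\end{proof}

\begin{lem}
For every $q>0$, almost surely all components of $G[V_q]$ are finite.
\end{lem}
\begin{proof}
The forest $G[B_i]$ has $2^{t_i-1}$ root-to-leaf paths, each with at least $\ell_it_i/2$ vertices. The probability that one of them survives is at most $\frac12\big(2(1-q)^{\ell_i/2}\big)^{t_i}$, which is at most $\frac12$ for large $i$. So for large $i$, with probability at least $q^{h_i}/2$, none of them survives and all of $H_i$ is deleted. These events are independent, and
\[
\sum_iq^{h_i}=\sum_\ell(q\ell)^{h(\ell)}=\infty.
\]
Hence almost surely infinitely many of them occur. If the $i$th occurs, every component meeting $\bigcup_{j<i}(B_j\cup H_j)$ lies in the finite set $\bigcup_{j\leq i}(B_j\cup H_j)$.
\end{proof}

The two lemmas prove Theorem \ref{t:negative}.

\section{Proof of Theorem \ref{t:degree}}\label{s:degree}
\subsection{Expansion after deleting a finite set}\label{ss:trim}
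Let $G$ be a $(c,d)$-graph of maximum degree at most $\Delta$, and put
\[
a=\frac{d}{d-1},\qquad \kappa=2+(3/c)^a.
\]
For $W\subseteq V$ let $\partial W$ be the set of vertices of $W$ with a neighbor outside $W$. We call $W$ \emph{$\rho$-linked} if
\[
|N_W(U)|\geq\rho\,|N_W[U]\cap\partial W|\qquad\text{for all finite }U\subseteq W.
\]
The set $V$ itself is $\rho$-linked for every $\rho$. Linked sets inherit the expansion of $G$.

\begin{lem}\label{l:inherit}
If $W$ is $\frac12$-linked, then $|U|\leq\kappa|N_W(U)|^a$ for all finite $U\subseteq W$. In particular, $G[W]$ has no finite component.
\end{lem}
\begin{proof}
Let $b=|N_W(U)|$, so that $|U\cap\partial W|\leq2b$. The neighborhood of $U\setminus\partial W$ in $G$ lies in $N_W(U)\cup(U\cap\partial W)$, and so has at most $3b$ vertices. Hence $|U|\leq2b+(3b/c)^a\leq\kappa b^a$.
\end{proof}

In the next lemma, $\Delta$ affects the size of the discarded set but not the expansion of what remains.

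\begin{lem}\label{l:trim}
Let $\frac12\leq\rho'<\rho\leq1$, let $W$ be $\rho$-linked, and let $T\subseteq W$ be finite. There is a $\rho'$-linked set $W'\subseteq W\setminus T$ with
\[
|W\setminus W'|\leq\kappa\left(\frac{\Delta|T|}{\rho-\rho'}\right)^a.
\]
\end{lem}
\begin{proof}
For finite $U$ with $T\subseteq U\subseteq W$ define
\[
g(U)=|N_W(U)|-\rho'|N_W[U]\cap\partial W|.
\]
We have $g(T)\leq\Delta|T|$, and $g(U)\geq(1-\rho'/\rho)|N_W(U)|\geq(\rho-\rho')|N_W(U)|$. So when $g(U)\leq\Delta|T|$, both cardinalities in the definition of $g$ are bounded. Therefore $g$ attains its minimum, say at $U$. Put $W'=W\setminus U$ and $X=N_W(U)$. Then $|X|\leq\Delta|T|/(\rho-\rho')$, and Lemma \ref{l:inherit} gives the required bound on $|U|$.

Let $S\subseteq W'$ be finite. The set $N_W(U\cup S)$ is the disjoint union of $N_{W'}(S)$ and $X\setminus N_{W'}[S]$. The set $N_W[U\cup S]$ is the disjoint union of $N_W[U]$ and $N_{W'}[S]\setminus X$. Thus $g(U\cup S)\geq g(U)$ says that
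\[
|N_{W'}(S)|\geq|N_{W'}[S]\cap X|+\rho'\,|(N_{W'}[S]\setminus X)\cap\partial W|.
\]
Since $\partial W'\subseteq X\cup\partial W$, the right-hand side is at least $\rho'|N_{W'}[S]\cap\partial W'|$.
\end{proof}

\subsection{Growing a component}\label{ss:grow}
Suppose that components of size $s$ are likely even after any $K$ vertices have been removed. We show that restoring a small fraction $\delta$ of the deleted vertices then makes such a component grow to size $ns$. The lemma holds for every locally finite graph.

\begin{lem}\label{l:grow}
Let $q,\delta\in(0,\frac12]$, let $m,n,s$ be positive integers, and put
\[
L=\lceil4/\delta\rceil,\qquad\sigma=\delta^2(1-q)^{m+1},\qquad K=(2L+2)\lceil5n/\sigma\rceil.
\]
Let $G=(V,E)$ be a graph. Suppose that for every $T\subseteq V$ with $|T|\leq K$ there is $W\subseteq V\setminus T$ such that
\begin{enumerate}
\item[(i)] $|V\setminus W|<s$, and $G[W]$ has no finite component;
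\item[(ii)] $\Prob{|C(A,W_q)|<s}\leq q^{2L}/2500$ for every connected $A\subseteq W$ with $|A|=m$.
\end{enumerate}
Let $S$ be finite and connected with $|S|\geq s$, and let $\omega=(V\setminus N[S])_q$ and $\xi=V_{1-\delta}$ be independent. Then
\[
\Prob{|C(S,\omega\cup\xi)|<ns}\leq2^{-n}.
\]
\end{lem}
\begin{proof}
A \emph{position} is a triple $(S,\cY,T)$, where $S$ is a finite connected set with $|S|\geq s$, $\cY$ is a finite family of finite connected sets, and $T$ is a finite set. Write $Y$ for the union of $\cY$. The members of $\cY$ represent explored pieces not yet joined to $S$, and $T$ represents vertices whose randomness has been used up. Given a position, take independent sets
\[
\omega=\big(V\setminus(N[S\cup Y]\cup T)\big)_q,\qquad\xi=(V\setminus T)_{1-\delta},
\]
and define
\[
\pi=\Prob{|C(S,Y\cup\omega\cup\xi)|<ns},\qquad\Phi=2^{\,n+|\cY|-|S|/s}.
\]
We prove by induction on $t\geq0$ that
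\begin{equation}\label{e:position}
\pi\leq(1-\sigma/3)^t\,\Phi\qquad\text{whenever }|T|\leq K-(2L+2)t.
\end{equation}
The lemma follows by taking $\cY=T=\emptyset$ and $t=\lceil5n/\sigma\rceil$, since $2^ne^{-5n/3}\leq2^{-n}$.

For $t=0$, either $|S|\geq ns$ and $\pi=0$, or $\Phi\geq1$. Let $t\geq1$. A member of $\cY$ that meets $N[S]$ can be merged into $S$, which preserves $\pi$ and decreases $\Phi$. So we may assume $Y\cap N[S]=\emptyset$. Let $W$ be the set given by the hypothesis for $T$, and put $\Omega=W\setminus N[S\cup Y]$.

\medskip\noindent\emph{Step 1: two types of sets.}
For a finite connected $A\subseteq\Omega$, let $Z(A)$ be the set of vertices within distance $s$ of $A$ in the graph $G[A\cup(\omega\cap\Omega)]$. It is finite and connected, and it does not depend on $\omega\cap A$. A breadth-first search finds it by examining $\omega$ only on $N[Z(A)]$. Consider the events
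\begin{align*}
E_0(A)&=\{|N_W(Z(A))\cap N(S)|\geq L\},\\
E_1(A)&=\{|N_W(Z(A))\cap N(Y)|\geq L\}\cup\{|Z(A)|\geq s\}.
\end{align*}
Both are increasing in $\omega$ and in $A$. Say that $A$ has \emph{type} $i$ if $\Prob{E_i(A)}\geq49/50$. A set may have both types, and types pass to connected supersets in $\Omega$.

We claim that $A$ has at least one type if $|A|=m$. If both events fail, then $Z(A)=C(A,\omega\cap\Omega)$, and this set has fewer than $s$ vertices. Its neighbors in $W\setminus\Omega$ lie in $N(S)\cup N(Y)$, so there are fewer than $2L$ of them. Extend $\omega\cap\Omega$ to a copy of $W_q$ by independent choices on $W\setminus\Omega$. With conditional probability at least $q^{2L}$ all these neighbors are deleted, and then $|C(A,W_q)|<s$. By (ii), the probability that both events fail is therefore at most $1/2500$. By Harris' inequality \cite{Har}, which says that decreasing events are positively correlated, one of them fails with probability at most $1/50$.

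\medskip\noindent\emph{Step 2: choosing a path.}
By (i), $S$ meets $W$, and $G[W]$ contains a ray starting in $S$. Let $x_0,x_1,\dots$ be the part of this ray from its last vertex in $N[S]$ onwards. Then $x_0\in N(S)$. Let $\tau\in\{0,1,\dots,\infty\}$ be the first index with $x_\tau\in N[Y]$. We have $x_i\in\Omega$ for $0<i<\tau$. If $\tau$ is finite then $x_\tau\in N(Y)$, because $x_0\notin Y$.

We find a finite subpath $P$ of $(x_i)_{i\leq\tau}$ such that $A=P\cap\Omega$ has at most $m+1$ vertices and
\begin{equation}\label{e:seed}
(x_0\in P\text{ or $A$ has type }0)\quad\text{and}\quad(x_\tau\in P\text{ or $A$ has type }1).
\end{equation}
If $\tau\leq m$, take $P=\{x_0,\dots,x_\tau\}$. Otherwise consider the sets $A_i=\{x_i,\dots,x_{i+m-1}\}$ for $1\leq i\leq\tau-m$. If one of them has type 1, let $A_i$ be the first, and take $P=\{x_{i-1}\}\cup A_i$. This works because either $i=1$ or $A_{i-1}$ has type 0. If none has type 1, then all have type 0, and so all lie at distance at most $s+2$ from $S$. By local finiteness $\tau$ is then finite, and we take $P=A_{\tau-m}\cup\{x_\tau\}$.

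\medskip\noindent\emph{Step 3: testing the path.}
Examine the vertices of $P$ one at a time, checking that those of $A$ lie in $\omega$ and that those of $P\setminus A\subseteq\{x_0,x_\tau\}$ lie in $\xi$. Stop at the first vertex that does not. The test is passed with probability at least $\sigma$.

If the test stops at a vertex $x$, move to the position $(S,\cY,T\cup\{x\})$, which has the same $\Phi$. All other examined vertices were found present. So by monotonicity, the conditional probability of the event defining $\pi$ is at most the value of $\pi$ at the new position.

If the test is passed, reveal $Z=Z(A)$, where $Z(\emptyset)=\emptyset$. For each of the two sets $N_W(Z)\cap N(S)$ and $N_W(Z)\cap N(Y)$ that has at least $L$ elements, examine $\xi$ on $L$ of them. Let $Z^+$ consist of $P\cup Z$ and the examined vertices found in $\xi$. It is a connected subset of $\omega\cup\xi$. Call the outcome a \emph{success} if $Z^+$ meets $N(S)$ and, in addition, $Z^+$ meets $N(Y)$ or $|Z|\geq s$. Each examined $L$-set misses $\xi$ with conditional probability at most $(1-\delta)^L<1/50$. So by \eqref{e:seed}, given that the test is passed, success has probability at least $46/50$.

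Add to $T$ the at most $2L+2$ vertices at which $\xi$ was examined. After a success, merge into $S$ the set $Z^+$ and every member of $\cY$ adjacent to it. Either $|\cY|$ decreases or $S$ gains at least $s$ vertices, so $\Phi$ is at least halved. Otherwise add $Z^+$ to $\cY$, which doubles $\Phi$. In both cases the random sets of the new position involve only unexamined variables, and the component it defines is contained in the old one. So again the conditional probability of the event defining $\pi$ is at most the new value of $\pi$.

The expected new value of $\Phi$ is at most
\[
\Big(1-\sigma+\sigma\Big(\frac{46}{50}\cdot\frac12+\frac4{50}\cdot2\Big)\Big)\Phi\leq(1-\sigma/3)\Phi.
\]
Applying \eqref{e:position} with $t-1$ to the new position and averaging completes the induction.
\end{proof}

\subsection{Induction over scales}\label{ss:induction}
We return to the graph $G$ of Section \ref{ss:trim}, and apply Lemma \ref{l:grow} at stages $j=0,1,\dots$. During the first $J\approx\log\Delta$ stages, so few vertices are used up that we can simply subtract their number from the isoperimetric inequality. After that, the components are large enough to afford the factor $\Delta$ in Lemma \ref{l:trim}.

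Let $\gamma=1/(4a)$ and $J=\max\{J_0,\lceil\log\Delta\rceil\}$. Here $J_0=J_0(c,d)$ is an integer large enough for the inequalities below. Define
\begin{gather*}
s_0=\lceil J^{16a}\rceil,\qquad s_{j+1}=n_js_j,\qquad
n_j=\begin{cases}J^7&\text{if }j<J,\\ \lceil s_j^\gamma\rceil&\text{if }j\geq J,\end{cases}\\
\delta_j=(J+j)^{-2},\qquad q_0=\frac1{4s_0},\qquad q_{j+1}=(1-\delta_j)q_j.
\end{gather*}
Since $\sum_j\delta_j\leq\frac12$, we have $q_j\geq1/(8s_0)\geq2^{-J}$. Since $s_J\geq J^{7J}$, we have $J^7<n_J<n_{J+1}<\cdots$. Hence for all $i$ and $j$,
\begin{equation}\label{e:basic}
s_j\geq J^{7j}\qquad\text{and}\qquad\sum_{l\geq i}2^{-n_l}\leq(J+2)2^{-n_i}.
\end{equation}
Let $i(j)$ be the least $i$ with $n_i\geq10(J+j)^3$, and put $m_j=s_{i(j)}$. Let $L_j=4(J+j)^2$ and $K_j$ be the values of $L$ and $K$ in Lemma \ref{l:grow} for the parameters $q_j,\delta_j,m_j,n_j$.

\begin{clm}\label{c:param}
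For every $j$ we have $i(j)\leq j$ and $\sum_{l\geq i(j)}2^{-n_l}\leq q_j^{2L_j}/2500$. Moreover, $K_j\leq J^{14}$ for $j<J$, and $\kappa\big(j(j+1)\Delta K_j\big)^a<s_j$ for $j\geq J$.
\end{clm}
\begin{proof}
The bound on the sum follows from \eqref{e:basic} and $q_j^{2L_j}\geq2^{-8(J+j)^3}$.

If $j\leq J^2$, then $10(J+j)^3\leq J^7$, so $i(j)=0$ and $m_j=s_0$. Let $j>J^2$. Then $\log s_j\geq(1+\gamma)^{j-J}\geq(1+\gamma)^{j/2}$. So $n_j\geq80j^3\geq10(J+j)^3$, and $i(j)\leq j$. If $i(j)>J$, then $s_{i(j)-1}^\gamma\leq n_{i(j)-1}<80j^3$. Since $\log s_J\leq J^{4/3}\leq j^{2/3}$, in all cases
\[
m_j\leq\max\big\{s_J,(80j^3)^{1+1/\gamma}\big\}\leq\exp(j^{2/3})\leq\gamma\log s_j\qquad(j>J^2).
\]

As $(1-q_j)^{-(m_j+1)}\leq e^{4q_jm_j}\leq e^{m_j/s_0}$, the definition of $K_j$ gives
\[
K_j\leq60(J+j)^6n_je^{m_j/s_0}.
\]
For $j<J$ this is at most $J^{14}$. For $j\geq J$ we have $e^{m_j/s_0}\leq s_j^\gamma$ by the above, so $K_j\leq120(2j)^6s_j^{2\gamma}$. Also $\Delta\leq e^j$, and therefore
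\[
120\kappa(2j)^6j(j+1)\Delta\leq J^{7\gamma j}\leq s_j^\gamma.
\]
It follows that $\kappa(j(j+1)\Delta K_j)^a\leq s_j^{3\gamma a}=s_j^{3/4}$.
\end{proof}

Next we define the subgraphs over which the induction runs. For $j>J$, let $\cW_j$ be the family of $(1-1/j)$-linked sets. For $0\leq j\leq J$, let $\cW_j$ consist of the sets $W$ such that $G[W]$ has no finite component and
\[
|U|\leq\kappa\big(|N_W(U)|+(J-j)J^{14}\big)^a\qquad\text{for all finite }U\subseteq W.
\]
By Lemma \ref{l:inherit}, every $\frac12$-linked set lies in $\cW_J$. Thus $\cW_0\supseteq\cW_1\supseteq\cdots$, and $V$ belongs to all these families.

\begin{lem}\label{l:repair}
Let $W\in\cW_{j+1}$ and $T\subseteq W$ with $|T|\leq K_j$. There is $W'\in\cW_j$ with $W'\subseteq W\setminus T$ and $|W\setminus W'|<s_j$.
\end{lem}
\begin{proof}
For $j\geq J$, use Lemma \ref{l:trim} with $\rho=1-1/(j+1)$ and $\rho'=1-1/j$, together with Claim \ref{c:param}.

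For $j<J$, let $U$ be the union of the finite components of $G[W\setminus T]$, and put $W'=W\setminus(T\cup U)$. Each of these components has a neighbor in $T$, so $U$ is finite. Since $N_W(U)\subseteq T$ and $|T|\leq J^{14}$, we get $|W\setminus W'|\leq J^{14}+\kappa J^{15a}<s_0$. Finally, $N_W(S)\subseteq N_{W'}(S)\cup T$ for every $S\subseteq W'$, so $W'\in\cW_j$.
\end{proof}

\begin{lem}\label{l:scales}
Let $0\leq i\leq j$ and $W\in\cW_j$. Every finite connected $A\subseteq W$ with $|A|\geq s_i$ satisfies
\[
\Prob{|C(A,W_{q_j})|<s_j}\leq\sum_{l=i}^{j-1}2^{-n_l}.
\]
\end{lem}
\begin{proof}
If $i=j$ the probability is zero. We use induction on $j$. Assume the statement for $j$, and let $W\in\cW_{j+1}$ and $i\leq j$.

The graph $G[W]$ satisfies the hypothesis of Lemma \ref{l:grow} with the parameters $q_j,\delta_j,m_j,n_j,s_j$. Indeed, for each $T$, Lemma \ref{l:repair} gives a set $W'\in\cW_j$ satisfying (i). Condition (ii) follows from the induction hypothesis for $W'$, with $i(j)$ in place of $i$, and Claim \ref{c:param}.

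Realize $W_{q_{j+1}}$ as $W_{q_j}\cup\xi$, where $\xi$ is an independent copy of $W_{1-\delta_j}$, and let $S=C(A,W_{q_j})$. As $W\in\cW_j$, we have $|S|<s_j$ with probability at most $\sum_{l=i}^{j-1}2^{-n_l}$. If $S$ is infinite, so is $C(A,W_{q_{j+1}})$. Otherwise condition on the value of $S$, with $|S|\geq s_j$. This reveals nothing about $\xi$, or about $W_{q_j}$ outside $N_W[S]$. By Lemma \ref{l:grow}, the conditional probability that $|C(A,W_{q_{j+1}})|<s_{j+1}$ is at most $2^{-n_j}$.
\end{proof}

Now let $q\leq1/(8s_0)$, so that $q\leq q_j$ for all $j$. Given a vertex $v$, choose a connected set $A$ of $s_0$ vertices containing it. Apply Lemma \ref{l:scales} with $W=V$ and $i=0$, and let $j\to\infty$. We find that $C(A,V_q)$ is finite with probability at most $(J+2)2^{-J^7}\leq1/8$. The probability that some vertex of $A$ is deleted is also at most $1/8$. So $v$ lies in an infinite component with probability at least $3/4$. Since $s_0=O((\log\Delta)^{16a})$, this proves Item \ref{i:lower}.

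\subsection{The upper bound}\label{ss:upper}
We modify the construction of Section \ref{s:negative} so that the hubs have bounded degree. Let $\ell$ be a large power of two, and put
\[
h=\lceil c^d(2\ell)^{d-1}\rceil,\qquad R=\ell^h=2^t,\qquad D=\lceil c^d(5R^2\ell)^{d-1}\rceil,
\]
so that $h\leq D\leq R^{3d}$. A \emph{block} consists of $D$ complete binary trees with $t$ generations, stretched into sticks of $\ell$ vertices, and $h$ hubs adjacent to all vertices of these trees. It has at most $DR\ell$ vertices. The \emph{skeleton} is the infinite binary tree stretched into sticks of $R$ vertices. To obtain $G$, replace every vertex of the skeleton by a block, and join all leaves of each block to all roots of its child blocks. The graph $G$ is connected, and its degrees are at most $4DR\ell\leq R^{6d}$.

\begin{lem}
$G$ is a $(c,d)$-graph.
\end{lem}
\begin{proof}
Let $U$ be finite and nonempty, and let $b=|N(U)|$. It suffices to find $\lambda$ with $|U|\leq\lambda b$ and $b\geq c^d\lambda^{d-1}$. Call a block \emph{heavy} if all its roots lie in $N[U]$. If $U$ contains a hub or a leaf of a block, then that block or a child of it is heavy. So if no block is heavy, then $b\geq h$, and Claim \ref{c:stick} lets us take $\lambda=2\ell$.

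Otherwise, suppose that $k\geq1$ sticks of the skeleton contain a heavy block, and choose one heavy block in each. From each chosen block descend in the skeleton, turning left at the first branching and right at all later ones. No block lies on more than two of these $k$ routes. Each route carries $D$ disjoint rays of $G$ starting in $N[U]$. Hence $b\geq D$ and $kD\leq2b$. At most $2kR\leq4Rb/D$ blocks are heavy or have a heavy child. Applying Claim \ref{c:stick} to all other blocks gives
\[
|U|\leq2\ell b+(4Rb/D)DR\ell\leq5R^2\ell b,
\]
and we take $\lambda=5R^2\ell$.
\end{proof}

\begin{lem}
$q_c(G)\leq4d/\ell$.
\end{lem}
\begin{proof}
Let $q=4d/\ell$. Call a block \emph{sealed} if all its hubs are deleted and none of the root-to-leaf paths of its trees survives. There are $DR/2\leq2^{4dt}/2$ such paths, and each survives with probability $(1-q)^{t\ell}\leq e^{-4dt}$. So the blocks are sealed independently, each with probability at least $q^h/2\geq2/R$. A stick of the skeleton thus has no sealed block with probability at most $e^{-2}<1/2$, and almost surely there is no infinite descending chain of such sticks. No component meets both the parent and a child of a sealed block. Hence almost surely all components are finite.
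\end{proof}

Given a large $\Delta$, take the largest power of two $\ell$ with $R^{6d}\leq\Delta$. Since $\log R=\Theta(\ell^{d-1}\log\ell)$, we have $\ell=\Omega\big((\log\Delta/\log\log\Delta)^{1/(d-1)}\big)$. This proves Item \ref{i:upper}, and with it Theorem \ref{t:degree}.

\section{Logarithmic expansion}\label{s:log}
In bounded degree, Theorem \ref{t:bond} needs much less than polynomial expansion. We now show that its condition is exactly the right one for slowly growing $\psi$.

\begin{thm}\label{t:log}
Let $\psi:\mathbb{N}\to[1,\infty)$ be nondecreasing and unbounded, with $\psi(k)\leq k^{1/3}$ and $\sum_i1/\psi(2^i)=\infty$. There is an infinite connected subgraph $G$ of $\mathbb{Z}^2$ with $q_c(G)=0$ in which $|N(U)|\geq\psi(|U|)/2$ for all finite nonempty $U$.
\end{thm}
\begin{proof}
For $j\geq0$ let $M_j=\max\{k:\psi(k)\leq2^j\}$, so that $M_j\geq8^j$. Let $\lambda_j$ be the largest power of two not exceeding $M_j^{1/3}$, and put $\mu_j=\lambda_{j+1}/\lambda_j$. We have
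\[
\sum_i\frac1{\psi(2^i)}\leq\sum_j2^{1-j}(1+\log_2M_j).
\]
So $\sum_j2^{-j}\log\lambda_j$ diverges, and by exchanging the order of summation, so does $\sum_j2^{-j}\log\mu_j$.

The vertices of $G$ are the points $(x,y)$ with $x,y\geq0$, and all horizontal edges are present. If $2^j$ is the largest power of two dividing $y\geq1$, then the edge from $(x,y-1)$ to $(x,y)$ is present exactly when $\lambda_{j+1}$ divides $x$. The column $x=0$ is a ray, so $G$ is connected.

Let $U$ be finite and nonempty, and let $b=|N(U)|$ satisfy $2^{j-1}\leq b<2^j$. Then $U$ consists of at most $b$ maximal horizontal intervals, and so meets fewer than $2^j$ rows. A column whose index is divisible by $\lambda_j$ is covered by vertical paths with $2^j$ vertices. If such a column meets $U$, it therefore meets $N(U)$. Hence each interval has fewer than $(b+1)\lambda_j$ vertices. This gives $|U|\leq4^j\lambda_j\leq M_j$, and so $\psi(|U|)\leq2^j\leq2b$.

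Fix $q>0$. A \emph{$j$-cell} is a box $[u\lambda_{j+1},(u+1)\lambda_{j+1})\times[v2^j,(v+1)2^j)$ with integers $u,v\geq0$. All $j$-cells induce translates of one graph, and vertical edges leave a cell only in its first column. Let $\beta_j>0$ be the probability that a $j$-cell is \emph{blocked}, meaning that no surviving path inside it joins its first and last columns. A $j$-cell is a row of $\mu_j$ stacks, each made of two $(j-1)$-cells joined only in their first column. It is blocked if both cells of some stack are. Thus
\[
\beta_j\geq1-(1-\beta_{j-1}^2)^{\mu_j}\geq\tfrac12\min\{1,\mu_j\beta_{j-1}^2\}.
\]
If $\beta_j<\frac12$ for all large $j$, then for all large $j$
\[
2^{-j}\log\beta_j\geq2^{-(j-1)}\log\beta_{j-1}+2^{-j}\log(\mu_j/2).
\]
This forces $2^{-j}\log\beta_j\to+\infty$, which is impossible. So $\beta_j\geq\frac12$ for infinitely many $j$.

Let $Q_j$ be the $j$-cell containing the origin. Suppose that the $j$-cell to its right is blocked, and that $(0,2^j)$ and $(\lambda_{j+1},2^j)$ are deleted. Then no infinite component meets $Q_j$. For infinitely many $j$ this has probability at least $q^2/2$. The cells $Q_j$ increase to the whole graph, so with positive probability there is no infinite component. The zero-one law completes the proof.
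\end{proof}

By the inequality of Grimmett and Stacey, these graphs also have $p_c^{\mathrm{bond}}=1$. In particular, a boundary of order $\log|U|\cdot\log\log|U|$ does not force percolation of either kind, while $\log|U|\cdot(\log\log|U|)^{1+\varepsilon}$ does when the degrees are bounded.

\section{Concluding remarks and open problems}\label{s:conc}
We have seen that vertex expansion alone guarantees a non-trivial phase transition only when the expansion ratio does not tend to zero. Under a $d$-dimensional isoperimetric inequality with $d>1$, the loss caused by large degrees is a power of $\log\Delta$.

Theorem \ref{t:degree} leaves that power between $1/(d-1)$ and $16d/(d-1)$, and we have not tried to optimize the constant $16$. We expect $1/(d-1)$ to be the truth. Heuristically, a set can be cut off easily only if its expansion ratio is $O(q)$. Such a set has $\Omega(q^{-(d-1)})$ neighbors, and by analogy with \cite{CGGHK} about $\log\Delta$ neighbors should be enough.

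The graphs of Theorem \ref{t:negative} contain arbitrarily large complete bipartite subgraphs. It would be interesting to know whether $\mathrm{Dim}(G)>1$ implies $q_c(G)>0$ for graphs of unbounded degree that exclude a fixed minor.

\end{document}
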